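# Identification of a conductivity with algebraic interfaces in two dimensions from a finite number of its harmonic polarization tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar conductivities which take values in $[1/K,K]$, equal one near infinity, and are constant on the components of the complement of an unknown real algebraic curve of degree at most $d$. It is shown that such a conductivity is determined by its harmonic generalized polarization tensors up to an order depending only on $d$ and $K$. These are the tensors that can be measured in the far field. The determination is Hölder stable, uniformly over the conductivities of the class that equal one outside a fixed disc. Corners, cusps, thin layers, and small or nearly touching components are all allowed. In particular, finitely many measurable tensors identify an algebraic domain and its contrast, with no exceptional contrasts and no ambiguity between chambers.

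## 1. Introduction

The generalized polarization tensors (GPTs) of an inclusion are the coefficients of the multipolar expansion of the field that it perturbs. Taken all together, they determine the inclusion [5]. In practice only those of low order are accessible, and they serve as shape descriptors in imaging and classification [4, 6]. One would therefore like to know which shapes are determined by finitely many of them.

Ammari, Putinar, Steenkamp and Triki [7] proposed domains with real algebraic boundary as the natural class. For a Lipschitz domain of degree $d$, and a contrast outside a discrete set, they recovered the minimal polynomial of the boundary from the tensors $M_{\alpha\beta}$ with $|\alpha|\le 2d$ and $|\beta|\le d$. Their argument pairs the tensors with that polynomial, which vanishes on the boundary and so is not harmonic. However, only the harmonic combinations of the GPTs enter the far field. The argument thus leaves open whether finitely many *measurable* tensors suffice. The selection of the domain among the chambers of the curve was also left open in [7], and stability for nonsmooth boundaries in [8].

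In this paper we answer these three questions, for any number of phases with unknown conductivities. We prove that
$$\|\sigma_1-\sigma_2\|_{L^1}\le C\,\Delta_N(\sigma_1,\sigma_2)^\theta$$
for conductivities of the above class that equal one outside the unit disc. Here $\Delta_N$ is the largest difference between their harmonic GPTs of order at most $N$. The constants $N$, $C$, $\theta$ depend only on the degree and on the bound for the contrast.

The difficulty is that the geometry may degenerate at many scales at once, and that the contributions of neighbouring interfaces may cancel to high order. We compare the two conductivities along rays coming from infinity, select the scale at which their discrepancy dominates, and remove all other scales with fields that vanish to high order. Thin layers need a separate argument, since they can shift a field while reflecting almost none of it.

The paper is organized as follows. Section 2 introduces the harmonic GPTs and the associated complex potentials. Section 3 states the inverse problem and reviews earlier work. Section 4 studies transmission through algebraic interfaces, and Section 5 organizes the interfaces by scale. The main result, Theorem 6.1, is proved in Section 6. Section 7 contains concluding remarks.

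## 2. Generalized polarization tensors

We identify $\mathbb R^2$ with $\mathbb C$, and write $B(z,r)$ for discs and $B_r=B(0,r)$. Fix $K\ge1$. A *conductivity* is a measurable function $\sigma:\mathbb C\to[1/K,K]$.

Suppose that $\sigma=1$ outside a bounded set. For a harmonic polynomial $h$, let $u_h$ solve $\nabla\cdot\sigma\nabla u_h=0$ with $u_h-h=O(1/|z|)$. The *harmonic GPTs* are
$$M_\sigma(h,h')=\int(\sigma-1)\nabla u_h\cdot\nabla h',$$
where $h'$ is another harmonic polynomial. They are the coefficients of the expansion of $u_h-h$ at infinity. If $\sigma$ equals $k$ in a Lipschitz domain $D$ and $1$ outside, they are the harmonic combinations of the tensors $M_{\alpha\beta}(\lambda,D)$, with $\lambda=(k+1)/(2(k-1))$; see [6]. We set
$$\Delta_N(\sigma_1,\sigma_2)=\max|M_{\sigma_1}(h,h')-M_{\sigma_2}(h,h')|,$$
the maximum being over $h,h'\in\{\operatorname{Re}z^j,\operatorname{Im}z^j:1\le j\le N\}$.

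As in [10], we use the Beltrami operator
$$\mathcal L_\sigma f=\bar\partial f-\mu\,\overline{\partial f},\qquad \mu=\frac{1-\sigma}{1+\sigma}.$$
A $W^{1,2}_{\rm loc}$ solution of $\mathcal L_\sigma f=0$ is called a *$\sigma$-potential*. Its real part solves the conductivity equation, and its imaginary part is the stream function. Potentials are $K$-quasiregular. We use the following standard facts [9], with constants depending only on $K$.

**(P1)** A nonconstant potential in a disc or in $\mathbb C$ has the form $H\circ\chi$, with $H$ holomorphic and $\chi$ a $K$-quasiconformal homeomorphism of $\mathbb C$. Thus unique continuation and the theorems of Rouché and Hurwitz hold. Locally bounded families are normal and satisfy Caccioppoli's inequality. If $\sigma_n\to\sigma$ in $L^1_{\rm loc}$, a locally uniform limit of $\sigma_n$-potentials is a $\sigma$-potential, and the convergence holds in $W^{1,2}_{\rm loc}$.

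**(P2)** If $|x-z|=t|y-z|$, then $|\chi(x)-\chi(z)|\le C\max(t^K,t^{1/K})\,|\chi(y)-\chi(z)|$.

**(P3)** If a potential $f$ in $B_t$ has $N$ zeros in $B_\tau$, $\tau<t$, then $\sup_{B_\tau}|f|\le (C(\tau/t)^{1/K})^N\sup_{B_t}|f|$. This follows from (P1), Mori's theorem and the Schwarz lemma.

We also need the following observation.

**(P4)** Given $e$ points, counted with multiplicity, a finite-dimensional real space of entire potentials has a subspace of codimension at most $2e$ whose elements vanish at these points.

For distinct points this is linear algebra. In general, let distinct points coalesce, take a limit of the subspaces, and apply Hurwitz's theorem.

If $\sigma=1$ near infinity, let $\mathcal P^N_\sigma$ be the space of entire potentials of the form $p+O(1/z)$, where $p$ is a complex polynomial of degree at most $N$. Its real dimension is $2N+2$. Its nonzero elements have the form $\Pi\circ\chi$, with $\Pi$ a polynomial of degree at most $N$.

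**Lemma 2.1.** *Let $\sigma_1=\sigma_2=1$ outside $B_1$, $f\in\mathcal P^N_{\sigma_2}$ and $g\in\mathcal P^N_{\sigma_1}$. If $\tilde f\in W^{1,2}_{\rm loc}$ equals $f$ near infinity, then*
$$\Big|\operatorname{Re}\int\mathcal L_{\sigma_1}\tilde f\;\partial g\Big|\le C_N\,\Delta_N(\sigma_1,\sigma_2)\sup_{B_2}|f|\,\sup_{B_2}|g|.$$

*Proof.* Let $p,q$ be the polynomial parts of $f,g$, and let $f_1\in\mathcal P^N_{\sigma_1}$ have polynomial part $p$. Stokes' formula on a large circle gives
$$2\operatorname{Re}\int\mathcal L_{\sigma_1}\tilde f\,\partial g=\oint\operatorname{Im}\big((f-f_1)\,dg\big)=\oint\operatorname{Im}\big((f-f_1)\,dq\big)=(M_{\sigma_1}-M_{\sigma_2})(\operatorname{Re}p,\operatorname{Re}q).$$
Cauchy's estimates bound the coefficients of $p$ and $q$. ∎

The next two lemmas hold for an arbitrary conductivity.

**Lemma 2.2.** *Let $s\in L^2(B_t)$ satisfy $\operatorname{Re}\int s\,\partial g=0$ for all potentials $g\in W^{1,2}(B_t)$. Then $s=\mathcal L_\sigma w$ for some $w\in W_0^{1,2}(B_t)$, and $\|w\|_{W^{1,2}}\le C_t\|s\|_{L^2}$.*

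*Proof.* On $W^{1,2}_0$ we have $\|\partial w\|_2=\|\bar\partial w\|_2$, and $\|\mu\|_\infty<1$. This gives the estimate and shows that the range is closed. If $\operatorname{Re}\int\psi\,\mathcal L_\sigma w=0$ for all test functions $w$, then $\psi\,dz+\mu\bar\psi\,d\bar z$ is closed. Hence $\psi=\partial g$ for a potential $g$, and the lemma follows by duality. ∎

**Lemma 2.3.** *For each $N$, let $\mathcal V^N$ be a real space of entire potentials of dimension $2N+2$, whose nonzero elements have the form $\Pi\circ\chi$ with $\deg\Pi\le N$. Let $E$ be compact with connected complement. Then every potential defined near $E$ is a uniform limit on $E$ of elements of $\bigcup_N\mathcal V^N$.*

*Proof.* We first approximate the given potential $f$ by potentials in an arbitrarily large disc $B_t$, using the duality argument of Lax and Malgrange. Let $E'$ be a compact neighbourhood of $E$, with connected complement, inside the domain of $f$. Suppose that a real functional on $L^2(E')$ annihilates all potentials in $W^{1,2}(B_t)$.

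The operator $\mathcal L_\sigma:W^{1,2}(B_t)\to L^2(B_t)$ is onto. So the functional has the form $w\mapsto\operatorname{Re}\int\psi\,\mathcal L_\sigma w$ with $\psi\in L^2(B_t)$. Extend $\psi$ by zero. Outside $E'$ it is locally the derivative $\partial g$ of a potential, so it vanishes there by unique continuation. The functional therefore annihilates $f$, as we see by multiplying $f$ by a cutoff. The Hahn–Banach theorem and interior estimates give the approximation.

We may now assume that $E\subset B_\tau$ and that $f$ is a potential with $|f|\le1$ in $B_t$, where $t/\tau$ is large in terms of $K$. Evaluation at $N+1$ distinct points of $B_\tau$ is injective on $\mathcal V^N$, hence bijective. Let $p=\Pi\circ\chi\in\mathcal V^N$ agree with $f$ at these points, and suppose that $p\ne0$ and $p\ne f$. Normalize $\chi$ by $\chi(0)=0$ and $\min_{|z|=t}|\chi|=2$. By (P2), $|\chi|\le C$ in $B_t$ and $|\chi|<1$ in $B_\tau$.

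For $1<r<2$ we have $\min_{|\zeta|=r}|\Pi|\le1$. Otherwise Rouché's theorem would allow $f-p$ at most $N$ zeros inside the curve $|\chi|=r$. Writing $\Pi=\pi_0\prod(\zeta-\zeta_j)$, we obtain $|\pi_0|\prod\big|r-|\zeta_j|\big|\le1$. Averaging the logarithm over $r\in(1,2)$ gives $|\pi_0|\prod(1+|\zeta_j|)\le C^N$. Hence $|p|\le C^N$ in $B_t$, with a new constant $C$. By (P3),
$$\sup_{B_\tau}|f-p|\le (C(\tau/t)^{1/K})^{N+1}(1+C^N),$$
which tends to zero as $N\to\infty$. ∎

## 3. Shape reconstruction problem

**Definition 3.1.** The class $\mathcal A(d,K)$ consists of the conductivities that equal one outside a bounded set and are constant on each component of $\{Q\ne0\}$, for some nonzero real polynomial $Q$ of degree at most $d$.

Neither $Q$ nor the values of the conductivity are known. The class contains the algebraic inclusions of [7] with conductivity in $[1/K,K]$, without any regularity assumption. The problem is to decide whether a fixed finite set of harmonic GPTs separates its elements.

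The full data do so, by [5] for inclusions and by Astala and Päivärinta [10] in general. Logarithmic stability for discontinuous conductivities is due to Clop, Faraco and Ruiz [15]. In the limit of weak contrast the GPTs become power moments, and the finite determination of algebraic boundaries by moments was studied by Lasserre and Putinar [19]. For extreme conductivities, the harmonic GPTs give the coefficients of the exterior conformal map [14]. The inversion formula of [13] for finite contrast uses infinitely many tensors.

Stronger stability is known under a priori geometric information. Lipschitz estimates hold on a known partition [3], and for polygons with quantitative bounds on their sides and angles [11, 16]. Finitely many measurements suffice on suitable compact finite-dimensional families [2, 17]. Cârstea [12] obtained Hölder stability from finitely many measurements on compact subsets of real analytic families. Random measurements for analytic families are treated in [1].

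These results do not cover $\mathcal A(d,K)$. Components may shrink, collide or flatten, and the number of measurements obtained on a compact subfamily is not known from those arguments to stay bounded as the subfamily grows. Our proof treats the degenerations directly. The idea of probing an interface from the region already identified, used in Step 4 of the proof of Theorem 6.1, goes back to Isakov [18].

## 4. Real algebraic interfaces

From now on we work with a sequence of pairs $\sigma_1,\sigma_2\in\mathcal A(d,K)$, equal to one outside $B_1$. The index $n$ is usually omitted. Limits and inequalities are understood along a fixed non-principal ultrafilter, so that every bounded sequence converges and any two positive sequences can be compared. We write $a\lesssim b$ if $a/b$ is bounded, $a\approx b$ if $a\lesssim b\lesssim a$, and $a\ll b$ if $a/b\to0$.

### 4.1. Local structure

Both conductivities are constant on the components of the complement of one curve $\mathcal C=\{Q=0\}$, with $Q$ square-free of degree at most $2d$. Write $Q=q(z,\bar z)$. Factors of $q$ depending on only one variable contribute isolated points, and we discard them.

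Let $S$ range over the branches of $q(z,S(z))=0$. Let $Z$ be a finite set containing the poles and branch points of $S$, the zeros of $S'$, and the points where two branches meet. We shall enlarge $Z$, always keeping its cardinality bounded. Set
$$\varrho(z)=\operatorname{dist}(z,Z).$$
Outside $Z$ the curve consists of analytic arcs $\bar z=S(z)$, and $R=\overline S$ is the Schwarz reflection in such an arc.

By taking resultants, one sees that sums, products, derivatives and compositions of algebraic functions of bounded degree are branches of boundedly many algebraic functions of bounded degree. Each nonzero function of this kind has boundedly many zeros, poles and branch points.

**Lemma 4.1.** *Let $h$ be algebraic of bounded degree, and holomorphic without zeros in $B(z,t)$. Then $|h'(z)|\le C|h(z)|/t$.*

*Proof.* If $h$ is not constant, it takes each value at most $D$ times, for a bounded $D$. So $\log(h/h(z))$ omits two of the numbers $1+2\pi\mathrm i l$, $0\le l\le D+1$. Apply Schottky's theorem and Cauchy's estimate. ∎

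Consider the arcs meeting a disc $B(z,c\varrho(z))$ with $c$ small, and rescale so that $\varrho(z)=1$. On each arc $|S'|=1$. Apply Lemma 4.1 to $S'$ and to the differences of branches, and use the implicit function theorem. After a rotation, the arcs are disjoint graphs $y=g_l(x)$. The functions $g_l$ are holomorphic in a complex disc of fixed size, and $|g_l'|\le1/10$. The differences $g_l-g_{l'}$ have no zeros there, so Lemma 4.1 applies to them.

We call the regions between the graphs *layers*. In a layer, a potential $f$ defines the holomorphic function
$$F=\operatorname{Re}f+\mathrm i\,\sigma^{-1}\operatorname{Im}f,$$
which we call its *piece* in that layer. The next lemma is independent of the thickness of the layers, in the spirit of the estimates of Li and Vogelius [20].

**Lemma 4.2.** *There is $c_0>0$ with the following property. If $t\le c_0\varrho(z)$ and $f$ is a $\sigma_j$-potential in $B(z,t)$, then each of its pieces in $B(z,c_0t)$ extends holomorphically to that disc, with bound $C\sup_{B(z,t)}|f|$.*

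*Proof.* Rescale so that $z=0$ and $t=1$. Straighten the graphs by a map $(x,s)\mapsto(x,y(x,s))$ with $y(x,g_l(0))=g_l(x)$. Take $y$ affine in $s$ between consecutive graphs, and of slope one beyond the extreme ones. By Lemma 4.1 this map is uniformly bi-Lipschitz.

In the new variables, $u=\operatorname{Re}f$ solves a uniformly elliptic equation $\nabla\cdot a\nabla u=0$. The matrix $a$ is measurable in $s$, and is holomorphic and bounded for $x$ in a fixed complex disc. Let $E_l(\tau)$ be the $L^2$ norm of $\nabla\partial_x^lu$ on the centred square of side $\tau$. Differentiating in $x$ and applying Caccioppoli's inequality gives
$$E_l(\tau-h)\le \frac Ch E_{l-1}(\tau)+\sum_{i=1}^l\frac{l!}{(l-i)!}\,C^iE_{l-i}(\tau).$$
The usual induction on nested squares yields $E_l\le C^{l+1}l!\sup|f|$ on a fixed smaller square. The same bound holds for $\operatorname{Im}f$, whose gradient is a rotation of $a\nabla u$.

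By the trace theorem, the boundary values of a piece on a graph are analytic in $x$, with uniform radius and bound. Composing with the inverse of $x\mapsto x+\mathrm ig_l(x)$ gives the extension. ∎

A *small disc* is a disc $B=B(z,c\varrho(z))$ with $c$ below a fixed threshold. We write $\Lambda B$ for its enlargement by a fixed large factor. The threshold is chosen so that Lemma 4.2 applies in $\Lambda B$.

### 4.2. Transfer operators

Suppose that an arc with reflection $R$ is crossed from conductivity $\sigma^+$ to conductivity $\sigma^-$, and put $\eta=\sigma^+/\sigma^-$. Continuity of the potential means that
$$F_-=\tfrac{1+\eta}2F_++\tfrac{1-\eta}2F_+^\#,\qquad F^\#=\overline{F\circ R}.\tag{4.1}$$
The inverse relation has the same form, with $1/\eta$ in place of $\eta$.

For consecutive arcs $\gamma_1,\dots,\gamma_t$, let $T_j$ be the product of the operators (4.1) for $\sigma_j$. If $\eta_j$ is the ratio of the first and last values of $\sigma_j$, then
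$$T_j1=1,\qquad T_j\mathrm i=\eta_j\mathrm i.\tag{4.2}$$

We call an operator *tame* if it is a sum of boundedly many terms
$$XF=\sum_ip_i\cdot F^{(j_i)}\circ\varphi_i .$$
Here the orders $j_i$ are bounded, the $p_i$ are holomorphic and algebraic of bounded degree, and each $\varphi_i$ is a composition of a bounded even number of the reflections.

The *nodes* of $X$ at $z$ are the points $\varphi_i(z)$, with multiplicities $j_i+1$. Let $J_0$ bound their number. The *moments* and the *size* of $X$ are
$$\mathfrak m_l(z)=X[(\cdot-z)^l](z),\qquad |X|_z=\max_{l<J_0}|\mathfrak m_l(z)|\,\varrho(z)^{-l}.$$
The moments are algebraic functions of bounded degree.

Products of transfer operators and differential operators are only real-linear. We split them as $X=X^++X^-$ into complex-linear and antilinear parts. Then $X^+$ is tame, and $X^-F=Y(F^\#)$ with $Y$ tame, where $\#$ refers to $\gamma_1$. We put $|X^-|_z=|Y|_z$ and $|X|_z=\max(|X^+|_z,|X^-|_z)$.

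**Lemma 4.3.** *Let $X$ be tame and $\varrho(z)\approx1$. Suppose that its moments of order less than $J_0$ either vanish identically or have no zeros in a fixed neighbourhood of $z$.*

*(a) The size $|X|_z$ is comparable to the norm of $X$ from bounded holomorphic functions on a fixed disc about $z$, containing the nodes well inside, to bounded holomorphic functions on a smaller disc.*

*(b) If all $\varphi_i$ tend to the identity and $X\ne0$, then $X/|X|_z$ converges to a nonzero differential operator with holomorphic coefficients.*

*(c) If $X=X'+X''$, and the nodes of $X'$ are at distance $\gtrsim\varepsilon$ from those of $X''$, where $\varepsilon\le1$, then $|X'|_z\lesssim\varepsilon^{-J_0}|X|_z$.*

*(d) If all nodes are within $O(\varepsilon)$ of $z$, where $\varepsilon\to0$, and $J\ge J_0$, then*
$$\Big|X-\sum_{l\le J}\frac{\mathfrak m_l}{l!}\partial^l\Big|_z\lesssim\varepsilon^{J+1-J_0}|X|_z .$$

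*Proof.* Let $\sum_{l<J_0}h_l(\cdot-z)^l$ be the Hermite interpolant of $F$ at the nodes, completed to $J_0$ nodes by copies of $z$. Then
$$XF(z)=\sum_{l<J_0}h_l\,\mathfrak m_l(z).$$
Hermite's contour formula bounds the $h_l$, and shows that $h_l\to F^{(l)}(z)/l!$ when the nodes tend to $z$. Together with Lemma 4.1 for the moments, this proves (a) and (b).

For (c), let $\omega$ be the monic polynomial whose zeros are the nodes of $X''$. Given a polynomial $F$, let $G$ be $\omega$ times the interpolant of $F/\omega$ at the nodes of $X'$. Then $X'F(z)=XG(z)$. Leibniz's rule for divided differences bounds the coefficients of $G$ by $O(\varepsilon^{-J_0})$.

For (d), the interpolant of $(\cdot-z)^l$ has coefficients $O((C\varepsilon)^{l+1-J_0})$ when $l\ge J_0$. The same bound therefore holds for $\mathfrak m_l(z)/|X|_z$. ∎

### 4.3. Thin layers

The following lemma says that the reflected part of a discrepancy controls the transmitted part, up to a differential operator. It is a variable-coefficient form of the causality argument familiar from one-dimensional layer stripping.

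**Lemma 4.4.** *Suppose that $\gamma_1,\dots,\gamma_t$ converge to one arc $\gamma$, near which $\varrho\approx1$. Let $P=I+\sum_{l=1}^Jp_l\partial^l$ be tame. Put $\Theta=T_1PT_2^{-1}$, and let $\mathfrak m_l$ be the moments of $\Theta^+$. There is $J'\ge J$, depending only on $d$ and $J$, such that*
$$P'=I+\sum_{l=1}^{J'}\frac{\mathfrak m_l}{l!}\,\partial^l\tag{4.3}$$
*satisfies $|\Theta-P'|_z\lesssim|\Theta^-|_z$ at all but finitely many points $z\in\gamma$.*

*Proof.* Only boundedly many moments and functions $\varphi-\mathrm{id}$ occur below. Choose $z$ away from the limits of the zeros of those that do not vanish identically. Lemmas 4.1 and 4.3 then apply to all of them. Let $J_0$ bound the number of nodes of all operators in the proof. Rotate so that $\gamma$ is horizontal at $z$ and the arcs are crossed downwards. Put $e=|\Theta^-|_z$.

Call $\varphi(z)-z$ the *displacement* of a term. By Lemma 4.1, $\varphi-\mathrm{id}$ is constant up to a factor $1+o(1)$ within distance $o(1)$ of $z$. So displacements add under composition, each up to such a factor.

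For $l<l'$, evaluate $R_l\circ R_{l'}$ on $\gamma_{l'}$. Its displacement is $2\mathrm i+o(1)$ times the vertical distance between the two arcs. The maps in $T_j^+$ are $R_{l_1}\circ\dots\circ R_{l_{2s}}$ with $l_1<\dots<l_{2s}$. Their displacements are therefore zero or asymptotically upward. Those of $(T_j^{-1})^+$ are zero or asymptotically downward.

Take the complex-linear parts of $\Theta T_2=T_1P$ and $T_1^{-1}\Theta=PT_2^{-1}$. This gives
$$\Theta^+T_2^+=T_1^+P+O(e),\qquad (T_1^{-1})^+\Theta^+=P(T_2^{-1})^++O(e).\tag{4.4}$$

The terms of $\Theta^+$ with zero displacement form a differential operator of order at most $J$. Group the other terms by putting two together when the ratio of their displacements tends to one. We claim that a group $X$ with displacement $\delta$ satisfies
$$|X|_z\lesssim|\delta|^{-b}e,\tag{4.5}$$
where $b$ is $J_0$ times the number of groups. We treat the groups one at a time, in decreasing order of magnitude, increasing the exponent by $J_0$ each time. Groups already treated are moved into the error terms of (4.4).

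Fix an order of magnitude $\varepsilon$, and label its groups $X_\zeta$ by $\zeta=\lim\delta/\varepsilon\ne0$. First take those with $\zeta\notin\mathrm i(0,\infty)$, in increasing order of $\operatorname{Im}\zeta$. Consider the terms with displacement $(\zeta+o(1))\varepsilon$ in the first identity of (4.4). There are none in $T_1^+P$. On the left they come from groups at $\zeta-\mathrm i\tau$ with $\tau\ge0$, and those with $\tau>0$ have already been treated.

These terms therefore sum to $X_\zeta T_0$, where $T_0$ is the part of $T_2^+$ with displacement $o(\varepsilon)$. Lemma 4.3(c) bounds $X_\zeta T_0$ as required.

To identify $T_0$, split the arcs into clusters whose members are at mutual distance $o(\varepsilon)$. Then $T_0$ consists of the words having an even number of letters in each cluster. It converges to $\prod\frac{1+\eta}2\cdot I$, where $\eta>0$ is the limiting conductivity ratio across a cluster. By Lemma 4.3(b), $|X_\zeta T_0|_z\approx|X_\zeta|_z$. This proves (4.5) for $X_\zeta$.

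Next take the groups with $\zeta\in\mathrm i(0,\infty)$, in decreasing order of $\operatorname{Im}\zeta$. The same argument applies to the second identity of (4.4), in which the transfer operators displace downwards. This proves the claim.

Choose $J'\ge\max(J,b+J_0)$ in terms of $d$ and $J$. By (4.5) and Lemma 4.3(d), $\Theta^+$ differs from its truncation at order $J'$ by $O(e)$. Finally, $\Theta1=1$, so $|\mathfrak m_0-1|=|\Theta^-1|\lesssim e$. ∎

### 4.4. Gauges

Start from $P=I$ and apply the formula (4.3) at most $2d$ times. At each stage allow every list of at most $2d$ distinct branches $S$, every choice of conductivity values, and every branch of the coefficients already obtained. Let $\mathcal F$ be the resulting family of differential operators, with all their analytic continuations. Their coefficients belong to boundedly many algebraic functions of bounded degree.

We now add to $Z$ the zeros, poles and branch points of these coefficients. We also add those of the moments of order less than $J_0$ of both parts of all operators
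$$X=T_1PT_2^{-1}-P',\qquad P,P'\in\mathcal F.\tag{4.6}$$
Here $J_0$ is a common bound for their numbers of nodes, and functions that vanish identically are ignored. By Lemma 4.1, the conclusion of Lemma 4.4 now holds at every point of $\gamma$ for $P,P'\in\mathcal F$.

A *gauge* $\Psi$ on a small disc $B$ consists of a layer and an operator $P\in\mathcal F$. It acts on a $\sigma_2$-potential $f$ in $\Lambda B$ as follows. If $F$ is the piece of $f$ in the given layer, then $\Psi f$ is the $\sigma_1$-potential in $B$ whose piece in that layer is $PF$. It is well defined by Lemma 4.2 and (4.1).

Let $\Psi,\Psi'$ be two gauges, and let $T_j$ lead from the layer of $\Psi$ to that of $\Psi'$. In the latter layer, the piece of $\Psi f-\Psi'f$ is obtained by applying (4.6) to the piece of $f$. We call $|X|_z$ the *mismatch* $|\Psi-\Psi'|_z$. By Lemmas 4.2 and 4.3(a), it is symmetric and satisfies the triangle inequality, both up to constants, and
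$$\sup_B|\Psi f-\Psi'f|\le C\,|\Psi-\Psi'|_z\sup_{\Lambda B}|f|.\tag{4.7}$$
Since $P$ and $P'$ fix constants, (4.2) gives
$$|\eta_1/\eta_2-1|\le C\,|\Psi-\Psi'|_z.\tag{4.8}$$
Lemma 4.1 shows that a mismatch changes by at most a bounded factor over a distance $\varrho/2$.

## 5. Decomposition into scales

Assume that $\epsilon=\|\sigma_1-\sigma_2\|_{L^1}>0$. The $t$-neighbourhood of $\mathcal C$ has area $O(t)$ in $B_1$, uniformly for curves of bounded degree [21]. So there is $z^\circ\in B_1$ with
$$|\sigma_1(z^\circ)-\sigma_2(z^\circ)|\gtrsim\epsilon,\qquad\operatorname{dist}(z^\circ,\mathcal C)\gtrsim\epsilon.\tag{5.1}$$
Add $0$ and $z^\circ$ to $Z$. This is the last enlargement.

### 5.1. Frames and necks

A *frame* $\nu=(\xi,r_\nu)$, with $\xi\in Z$, is the sequence of coordinates $(z-\xi)/r_\nu$. The finite limits of points of $Z$ in this frame form the set $V_\nu$ of *vertices*. The limit points of $\mathcal C$ outside $V_\nu$ form a set $\Gamma_\nu$.

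By Section 4.1, $\Gamma_\nu$ is an analytic curve, closed in $\mathbb C\setminus V_\nu$. Each of its arcs is the limit of a *bundle* of consecutive arcs of $\mathcal C$. The set $\Gamma_\nu$ lies in the zero set of the limit of the normalized polynomials $Q$. So it has finitely many components, and so does the complement of $\Gamma_\nu\cup V_\nu$. We call the latter components *chambers*. Each $\sigma_j$ converges in $L^1_{\rm loc}$ to a conductivity that is constant on chambers.

For $\xi\in Z$, write $Q(\xi+\cdot)=\sum Q_i$ as a sum of homogeneous parts. The *critical radii* of $\xi$ are its distances to the other points of $Z$, together with the numbers $(\|Q_i\|/\|Q_j\|)^{1/(j-i)}$ for nonzero $Q_i,Q_j$ with $i<j$.

We build a tree of frames with root $(0,1)$. For each vertex of a frame $\nu$, choose $\xi'\in Z$ converging to it. Let $r'$ be the largest critical radius of $\xi'$ with $r'\ll r_\nu$, or $r'=0$ if there is none. If $r'>0$, then $(\xi',r')$ is a child of $\nu$. The tree is finite, since there are boundedly many critical radii.

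Given a large fixed $L$, the annulus
$$Lr'<|z-\xi'|<r_\nu/L$$
is a *neck* below $\nu$. The *body* of $\nu$ is $\overline{B(\xi,Lr_\nu)}$ with the discs $B(\xi',r_\nu/L)$ removed. The bodies and necks cover $B_L\setminus Z$. We have $\varrho\approx r_\nu$ in the body and $\varrho\approx|z-\xi'|$ in the neck.

Throughout a neck, one homogeneous part $Q_i$ exceeds the others by a factor at least a constant times $L$. The limit of $Q_i/\|Q_i\|$ vanishes in finitely many directions. Add two further directions, and call all of them the *directions of the neck*.

As $L\to\infty$, the curve in the neck is confined to arbitrarily narrow angles about these directions. The simply connected regions between these angles are the *sectors*. By the local graph structure, the arcs in a narrow angle run through the neck from end to end in a fixed order.

### 5.2. Routes

A *route* to $\nu$ is a sequence of rays with a fixed direction, travelled from infinity. Their end points are required to converge, in the frame $\nu$, to a point of a chamber.

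The rays have a limit in $\nu$ and in each of its ancestors. We require each limit to be transversal to the limit curve and to meet no vertex except possibly its end point. We also require that the direction is not a direction of any neck. For a given end point, only finitely many directions are excluded.

A route meets $\mathcal C$ in at most $2d$ points. Apart from the distant region where $\sigma_1=\sigma_2=1$, these points fall into bundles, one for each intersection of a limit ray with a limit curve. We attach gauges to the route as follows. Start with $P=I$, continue $P$ analytically between bundles, and replace it by the operator (4.3) on crossing a bundle. All the operators so obtained belong to $\mathcal F$.

An initial part of a route, stopped in a chamber of an ancestor, is a route to that ancestor. Rays ending at a point of $Z$ are treated in the same way, through their initial parts.

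A *gauge of $\nu$* is the gauge at the end of a route to $\nu$, or any continuation of it within its chamber. At each point of a chamber there is at least one, and there are only finitely many.

Choose a base point in each chamber and on each component of $\Gamma_\nu$. Let $A_\nu$ be the largest of the following mismatches at the base points:

- those between two gauges of $\nu$ in the same chamber;
- those between gauges of $\nu$ on the two sides of $\Gamma_\nu$.

By continuation, Lemma 4.1 and the triangle inequality, any two gauges of $\nu$ on a small disc have mismatch $\lesssim A_\nu$. This holds locally uniformly in $\mathbb C\setminus V_\nu$.

**Lemma 5.1.** *Some frame satisfies $A_\nu\gtrsim\epsilon$ and $r_\nu\gtrsim\epsilon$.*

*Proof.* Follow a ray of generic direction from infinity to $z^\circ$. The product of the ratios $\eta_1/\eta_2$ over its at most $2d$ crossings is $\sigma_2(z^\circ)/\sigma_1(z^\circ)$. By (5.1), one ratio differs from $1$ by $\gtrsim\epsilon$. If this crossing takes place in the frame $\nu$, then $A_\nu\gtrsim\epsilon$ by (4.8). The crossing is at distance $\approx r_\nu$ from $z^\circ$, so $r_\nu\gtrsim\epsilon$ by (5.1). ∎

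### 5.3. Gluing

In each sector, fix a ray of generic direction ending at the centre of the neck, and continue its gauge to the sector. This *sector gauge* is a gauge of the frames at both ends of the neck. Also, $I$ is a gauge of the root in the chambers outside $\overline{B_1}$, as we see by using routes that avoid this disc.

Let $c$ be small, and let $L$ be large depending on $c$. Take a Whitney cover of $\mathbb C\setminus Z$ by discs $B_\alpha=B(z_\alpha,c\varrho(z_\alpha))$ with bounded overlap. Take a real partition of unity $\theta_\alpha$ subordinate to it, with $|\nabla\theta_\alpha|\lesssim1/\varrho$. There are boundedly many discs for each dyadic value of $\varrho$. Assign gauges $\Psi_\alpha$ to the discs as follows:

- if $z_\alpha$ is in the body of $\nu$, take any gauge of $\nu$ at a point of $B_\alpha$;
- if $z_\alpha$ is in a neck, take the gauge of a sector that meets $B_\alpha$;
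- if $|z_\alpha|>L$, take $I$.

**Lemma 5.2.** *There is $m$, depending only on $d$, with the following properties. The gauges of two overlapping discs have mismatch $\lesssim A_\nu$ if one centre is in the body of $\nu$. They have mismatch*
$$\lesssim A_\nu\,(r_\nu/\varrho)^m\tag{5.2}$$
*if both centres are in a neck below $\nu$. The bound (5.2) also holds for two gauges of $\nu$ continued down the same sector.*

*Proof.* In the first case both are gauges of $\nu$. In the second, the narrow angles are much thinner than the discs. So the two gauges either coincide or belong to adjacent sectors. The arcs between these sectors are the same along the whole neck. The moments of (4.6) are therefore continuations of those at the outer end, where the mismatch is $\lesssim A_\nu$. Integrating Lemma 4.1 along a radius gives (5.2). The last assertion follows in the same way. ∎

We take $m$ so large that also, for each fixed $n$,
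$$\sup_{B_\alpha}|\Psi_\alpha f|\le C_n\varrho^{-m}\sup_{\Lambda B_\alpha}|f|\quad\text{near }Z.\tag{5.3}$$
This is possible by Lemma 4.1, applied to the coefficients of the operators in $\mathcal F$.

## 6. Main results

**Theorem 6.1.** *For all $d$ and $K$ there are $N\in\mathbb N$ and $C,\theta>0$ such that*
$$\|\sigma_1-\sigma_2\|_{L^1}\le C\,\Delta_N(\sigma_1,\sigma_2)^\theta$$
*for all $\sigma_1,\sigma_2\in\mathcal A(d,K)$ equal to one outside the unit disc. In particular, any two elements of $\mathcal A(d,K)$ with the same harmonic GPTs of order at most $N$ coincide almost everywhere.*

*Proof.* The last assertion follows from the first by a dilation. If the first fails, there is a sequence of pairs with $\epsilon=\|\sigma_1-\sigma_2\|_{L^1}>n\Delta_n^{1/n}$. Then
$$\epsilon^{-C}\Delta_N\to0\quad\text{for all fixed }C\text{ and }N.\tag{6.1}$$
We apply the constructions of Sections 4 and 5 to this sequence. The proof has five steps.

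**Step 1. The dominant frame.** For each integer $\beta>m$, choose a frame maximizing $A_\nu r_\nu^\beta$. One frame $\nu$ is chosen for an infinite set $\mathcal B$ of exponents. Write $A=A_\nu$, $r=r_\nu$ and $\beta_0=\min\mathcal B$.

By Lemma 5.1, $Ar^\beta\gtrsim\epsilon^{\beta+1}$ for $\beta\in\mathcal B$. Thus $A>0$, and (6.1) gives
$$A^{-1}r^{-C}\Delta_N\to0\quad\text{for all fixed }C\text{ and }N.\tag{6.2}$$

From now on, all lengths and limits refer to the frame $\nu$. In these units $A_{\nu'}\le Ar_{\nu'}^{-\beta}$ for every frame $\nu'$ and every $\beta\in\mathcal B$. By Lemma 5.2, overlapping discs satisfy
$$|\Psi_\alpha-\Psi_{\alpha'}|\le C_\beta\,A\,\varrho^{-\beta},\qquad\beta\in\mathcal B.\tag{6.3}$$

If $\nu$ has a parent $\nu'$, then $r_{\nu'}\to\infty$, so $A_{\nu'}r_{\nu'}^m=o(A)$. This has two consequences:

(i) Mismatches between the discs of the cover are $o(A)$ on bounded subsets of $\{|z|\ge2L\}$.

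(ii) At distant fixed points of a route to $\nu$, the gauge of the route and the sector gauge have mismatch $o(A)$.

If $\nu$ is the root, the gauges concerned are all $I$, and both statements are trivial. Our aim is to prove that all mismatches between gauges of $\nu$ are $o(A)$. This will contradict the definition of $A$.

**Step 2. Test potentials.** Put $\kappa=\beta_0+2$. Let $Z_\infty$ consist of the points of $Z$ that tend to infinity. A *test sequence* for $\sigma_j$ is a sequence $f_n\in\mathcal P^N_{\sigma_j}$, with $N$ independent of $n$, such that
$$|f_n(z)|\le C(1+\varrho(z))^C(1+|z|)^{-\kappa}\min\big(1,\operatorname{dist}(z,Z_\infty)\big)^\kappa\tag{6.4}$$
for some $C$. Test sequences form a real vector space. Their limits, which we call *test potentials*, are potentials for the limit of $\sigma_j$. We show that they include spaces $\mathcal V^N$ as in Lemma 2.3.

Order the points $z_1,z_2,\dots$ of $Z_\infty$ by increasing modulus, and choose integers
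$$\kappa_l\ge K^2\Big(N+\sum_{i<l}\kappa_i\Big)+K\kappa .$$
By (P4), $\mathcal P_{\sigma_j}^{N+\sum\kappa_l}$ has a subspace of dimension $2N+2$ whose elements vanish to order $\kappa_l$ at each $z_l$.

Let $f_n=\Pi\circ\chi$ belong to this subspace, normalized by $\sup_{B_1}|f_n|=1$, $\chi(0)=0$ and $\chi(1)=1$. If $\zeta_i$ are the zeros of $\Pi$, then
$$|f_n(z)|\approx\prod_i\frac{|\chi(z)-\zeta_i|}{1+|\zeta_i|}.$$
By (P2), each factor is $\lesssim(1+|z|)^K$. This proves (6.4), except when the point of $Z$ nearest to $z$ is some $z_l$ and $\varrho(z)\le|z_l|/2$.

In that case the factors belonging to $z_i$ with $i>l$ are bounded. Those belonging to $z_l$ are $\lesssim(\varrho/|z_l|)^{1/K}$. Hence
$$|f_n(z)|\lesssim|z_l|^{K(N+\sum_{i<l}\kappa_i)}\,(\varrho/|z_l|)^{\kappa_l/K}\le\varrho^{\kappa_l/K}|z_l|^{-\kappa},$$
and (6.4) holds again.

Since $\chi(z_l)\to\infty$, the limit of $f_n$ has the form $\Pi\circ\chi$ with $\deg\Pi\le N$. Taking limits of bases that are orthonormal in $L^2(B_1)$, we obtain $\mathcal V^N$.

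Call a test sequence for $\sigma_2$ *reduced* if it also vanishes to order $\lceil K\kappa\rceil$ at every point of $Z\setminus Z_\infty$. By (P3), it then satisfies (6.4) with $Z$ in place of $Z_\infty$. Put $\kappa'=2\lceil K\kappa\rceil\,\#Z$. By (P4), any $\kappa'+1$ test sequences have a reduced real combination whose coefficients form a unit vector depending on $n$. We record a consequence.

**Claim.** *Let $E$ be compact with connected complement, and let $y_0,\dots,y_{\kappa'}$ be distinct points of chambers, outside $E$. Let $\lambda_i(f)$ be a nonzero linear or antilinear function of a finite jet of the piece of $f$ at $y_i$. Then there is no $C$ such that*
$$\max_i|\lambda_i(f)|\le C\sup_E|f|$$
*for all limits $f$ of reduced sequences.*

Indeed, apply Lemma 2.3 to the union of $E$ and small disjoint discs about the $y_i$. We obtain test potentials $f^{(l)}$, arbitrarily small on $E$, with $\lambda_i(f^{(l)})$ arbitrarily close to $\delta_{il}$. A reduced unit combination of them violates the inequality.

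**Step 3. The limit equation.** Fix a cover and gauges as in Section 5.3. For a reduced sequence $f_n$ with limit $f$, set
$$\tilde f_n=\sum_\alpha\theta_\alpha\Psi_\alpha f_n,\qquad s_n=A^{-1}\mathcal L_{\sigma_1}\tilde f_n .$$
The function $\tilde f_n$ equals $f_n$ near infinity. For fixed $n$, it belongs to $W^{1,2}_{\rm loc}$ also across $Z$. This follows from (5.3), Caccioppoli's inequality and the vanishing of $f_n$, since $\kappa\ge m+2$.

On $B_{\alpha'}$ put $h_\alpha=\Psi_\alpha f_n-\Psi_{\alpha'}f_n$. These are $\sigma_1$-potentials, so
$$s_n=A^{-1}\sum_\alpha\bar\partial\theta_\alpha\,\big(h_\alpha-\mu_1\overline{h_\alpha}\big).\tag{6.5}$$
Apply (4.7) and (6.3), with $\beta=\beta_0$ where $\varrho\le1$ and with $\beta$ large where $\varrho>1$. By (6.4),
$$|s_n(z)|\le C_\beta(1+\varrho(z))^{-\beta}(1+|z|)^{-\kappa}\quad\text{for every }\beta.\tag{6.6}$$
So $s_n$ converges weakly in $L^2$ to a function $s$. By (i), $s$ is supported in $\overline{B_{2L}}$.

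Let $g_n$ be a test sequence for $\sigma_1$, with limit $g$. On the original disc of radius $2$, both $f_n$ and $g_n$ are $O(r^{-C})$. The integral in Lemma 2.1 is invariant under rescaling. Hence that lemma and (6.2) give $\operatorname{Re}\int s_n\partial g_n\to0$.

By Caccioppoli's inequality, $\|\partial g_n\|_{L^2(B_\alpha)}\lesssim(1+\varrho(z_\alpha))^C$. With (6.6), this gives
$$\int_{|z|>t}|s_n\partial g_n|\lesssim t^{-\kappa}\sum_\alpha\frac{\varrho(z_\alpha)}{(1+\varrho(z_\alpha))^2}\lesssim t^{-\kappa}.$$
On bounded sets $\partial g_n\to\partial g$ strongly in $L^2$. Therefore $\operatorname{Re}\int s\,\partial g=0$.

By Lemma 2.3, this holds for all potentials $g$ in $B_{4L}$. Lemma 2.2 now provides $w\in W^{1,2}(\mathbb C)$, supported in $\overline{B_{4L}}$, with
$$\mathcal L_{\sigma_1}w=s,\qquad\|w\|_{W^{1,2}}\le C\|s\|_{L^2}.\tag{6.7}$$
Here $\sigma_1$ denotes the limit conductivity.

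For a gauge $\Psi$ of $\nu$ on a small disc, define
$$w_\Psi=w-\lim A^{-1}(\tilde f_n-\Psi f_n).$$
The limit exists because the mismatches are $\lesssim A$. By (6.7), $w_\Psi$ is a potential. Continuing $\Psi$ within a chamber continues $w_\Psi$. By (i) and (ii), $w_\Psi=0$ on the distant part of a route, when $\Psi$ is the gauge of that route.

Let $\Psi,\Psi'$ be gauges on the $+$ and $-$ sides of an arc of $\Gamma_\nu$, and let $R$ be the reflection in this arc. By Lemma 4.3(b), $A^{-1}(T_1PT_2^{-1}-P')$ converges to an operator
$$F\mapsto D^+F+D^-F^\#,$$
where $D^\pm$ are differential operators. The mismatch is $o(A)$ exactly when $D^+=D^-=0$.

Let $F_\pm$ be the pieces of $f$. By (4.1), $F_+^\#=aF_-^\#+bF_-$ for constants $a>0$ and $b$. So the piece of $w_\Psi-w_{\Psi'}$ on the $-$ side is
$$a^{-1}D^-F_+^\#+\big(D^+-a^{-1}bD^-\big)F_- .\tag{6.8}$$
At a point $x$ on that side, the first term involves a jet of $f$ at the reflected point $Rx$. The second involves a jet of $f$ at $x$.

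**Step 4. The crossings along a route.** We prove that each crossing of $\Gamma_\nu$ along a route has mismatch $o(A)$. Suppose that this is known for all crossings before the one at $z_0$, where the gauge changes from $\Psi$ to $\Psi'$. By unique continuation along the route, $w_\Psi=0$ near $z_0$. This holds for every cover and every reduced sequence.

Take a point $y$ on the limit ray shortly before $z_0$. Let $\ell$ be the part of the ray from infinity to $y$, and put
$$U_\tau=\bigcup_{\zeta\in\ell}B\big(\zeta,\tau(1+|\zeta|)\big).$$
Choose $\tau$ so small that $\overline{U_{3\tau}}$ avoids the vertices and the point $Ry$, and meets $\Gamma_\nu$ only near the earlier crossings. If $\nu$ is not the root, we also require the distant part of $U_{3\tau}$ to lie strictly between two consecutive directions of the neck above $\nu$.

Now choose the cover with $c$ much smaller than $\tau$, and then $L$ large. Give the gauges of the route to those discs centred in the body of $\nu$ that meet $U_{2\tau}$. By the induction hypothesis and (ii), all mismatches between discs meeting $U_{2\tau}$ are $o(A)$ on bounded sets. By (6.5), $s$ vanishes on every $B_\alpha$ for which $\Lambda B_\alpha$ meets $U_\tau$.

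Put $E=\overline{B_{4L}}\setminus U_\tau$. This set has connected complement. We claim that
$$\|s\|_{L^2}\le C\sup_E|f|,\tag{6.9}$$
with $C$ independent of the reduced sequence. Away from the vertices only boundedly many discs are involved, and (6.9) follows from (6.5) and (4.7). Each vertex is the centre of a fixed disc $B\subset E$. In the concentric disc of half the radius, (P3) gives $|f_n|\le C\varrho^\kappa\sup_B|f_n|$. So (6.3) with $\beta=\beta_0$ bounds $s_n$ by $C\sup_B|f_n|$ near that vertex. This proves (6.9).

Suppose that $D^-\ne0$. Choose distinct points $x_0,\dots,x_{\kappa'}$ near $Ry$ at which its leading coefficient does not vanish. Take them so close to $Ry$ that they lie outside $\overline{U_{3\tau}}$ and that $y_i=Rx_i\in U_\tau$.

Near each $x_i$, the $L^2$ norm of $w_{\Psi'}$ is at most $C\sup_E|f|$, by (6.7), (6.9) and (4.7). The same bound holds for the value of its holomorphic piece at $x_i$, and for the second term of (6.8). Since $w_\Psi=0$, we conclude that
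$$\big|(D^-F_+^\#)(x_i)\big|\le C\sup_E|f|,\qquad0\le i\le\kappa'.$$
The left side is a nonzero antilinear function of a jet of $F_+$ at $y_i\notin E$. This contradicts the Claim.

Hence $D^-=0$, which means that $|\Theta^-|=o(A)$. The operator $P'$ of the route was defined by (4.3). Lemma 4.4 therefore shows that the whole mismatch is $o(A)$. This completes the induction.

**Step 5. Conclusion.** Fix any cover. By Step 4 and unique continuation, $w_\Psi=0$ for every gauge $\Psi$ of $\nu$ and every reduced sequence. So (6.8) vanishes for every pair of gauges on opposite sides of $\Gamma_\nu$.

Apply the Claim with $E$ a union of small discs about generic points $x_i$ on the $-$ side, and with $y_i=Rx_i$. This gives $D^-=0$. Applying it again with $E$ empty and $y_i=x_i$ gives $D^+=0$.

For two gauges in the same chamber, $A^{-1}(P-P')$ converges to a differential operator. This operator annihilates the pieces of all limits of reduced sequences, so it vanishes by the Claim.

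Thus each of the finitely many mismatches defining $A$ is $o(A)$. Since $A>0$, this is a contradiction. ∎

The first consequence answers the identification question of [7] with measurable data.

**Corollary 6.2.** *Let $G$ and $\widetilde G$ be nonempty bounded open sets, each equal to the interior of its closure, whose boundaries lie in real algebraic curves of degree at most $d$. Let their conductivities $k$ and $\tilde k$ belong to $[1/K,K]\setminus\{1\}$. If their harmonic GPTs of order at most $N(d,K)$ coincide, then $G=\widetilde G$ and $k=\tilde k$.*

*Proof.* By Theorem 6.1, the two conductivity distributions agree almost everywhere. Hence $k=\tilde k$, and $G$ and $\widetilde G$ differ by a null set. Being open, they have the same closure, so they coincide. ∎

The second concerns Calderón's problem. Let $\Omega$ be a bounded Lipschitz domain, and let $\mathrm{DN}_\sigma$ denote the Dirichlet-to-Neumann map on $\partial\Omega$.

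**Corollary 6.3.** *There are $C,\theta>0$, depending only on $\Omega$, $d$ and $K$, such that*
$$\|\sigma_1-\sigma_2\|_{L^1(\Omega)}\le C\,\|\mathrm{DN}_{\sigma_1}-\mathrm{DN}_{\sigma_2}\|^\theta_{H^{1/2}\to H^{-1/2}}$$
*for all $\sigma_1,\sigma_2\in\mathcal A(d,K)$ equal to one outside $\Omega$. Moreover, for each such $\sigma_1$ there are $2N(d,K)$ boundary voltages whose currents distinguish it from every other such $\sigma_2$.*

*Proof.* After a dilation, $\Omega\subset B_1$. Let $u^j_h$ be the field $u_h$ for $\sigma_j$. Green's formula gives
$$(M_{\sigma_1}-M_{\sigma_2})(h,h')=\int(\sigma_1-\sigma_2)\nabla u^1_h\cdot\nabla u^2_{h'}=\big\langle(\mathrm{DN}_{\sigma_1}-\mathrm{DN}_{\sigma_2})u^1_h,\,u^2_{h'}\big\rangle .$$
For $h=\operatorname{Re}z^l$ or $\operatorname{Im}z^l$ with $l\le N$, the fields $u^j_h$ are uniformly bounded in $H^1(\Omega)$. Both assertions follow from Theorem 6.1, the voltages being the traces of these $u_h^1$. ∎

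**Remark 6.4.** The order must grow with the degree when $K>1$. Consider $\lfloor d/2\rfloor$ concentric circles separating the conductivities $1$ and $K$ alternately. By symmetry, the harmonic GPTs of order at most $N$ reduce to $N$ real numbers, which depend continuously on the radii. Invariance of domain then gives $N(d,K)\ge\lfloor d/2\rfloor$.

## 7. Conclusion

We have shown that a planar piecewise constant conductivity with algebraic interfaces is determined, with Hölder stability, by finitely many of the tensors that appear in its far field. Their number depends only on the degree of the interfaces and on a bound for the contrast. The interfaces, the occupied chambers and the conductivity values are identified together.

The proof is by contradiction, and gives no explicit values of $N$, $C$ or $\theta$. We do not know whether $N$ can be taken independent of $K$, or linear in $d$. Perfectly conducting and insulating inclusions are not covered. Since the argument relies on Schwarz reflection and on quasiregular maps, the corresponding question in three dimensions also remains open.

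## References

[1] G. S. Alberti, D. Poletti, S. Sanna and M. Santacesaria, *Analytic inverse problems with finitely many random measurements*, arXiv:2608.14324.

[2] G. S. Alberti and M. Santacesaria, *Infinite-dimensional inverse problems with finite measurements*, Arch. Ration. Mech. Anal. 243 (2022), 1–31.

[3] G. Alessandrini and S. Vessella, *Lipschitz stability for the inverse conductivity problem*, Adv. in Appl. Math. 35 (2005), 207–241.

[4] H. Ammari, T. Boulier, J. Garnier, W. Jing, H. Kang and H. Wang, *Target identification using dictionary matching of generalized polarization tensors*, Found. Comput. Math. 14 (2014), 27–62.

[5] H. Ammari and H. Kang, *Properties of the generalized polarization tensors*, Multiscale Model. Simul. 1 (2003), 335–348.

[6] H. Ammari and H. Kang, *Polarization and Moment Tensors*, Applied Mathematical Sciences 162, Springer, 2007.

[7] H. Ammari, M. Putinar, A. Steenkamp and F. Triki, *Identification of an algebraic domain in two dimensions from a finite number of its generalized polarization tensors*, arXiv:1807.00396.

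[8] H. Ammari, M. Putinar, A. Steenkamp and F. Triki, *Reconstruction of domains with algebraic boundaries from generalized polarization tensors*, arXiv:1905.01642.

[9] K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[10] K. Astala and L. Päivärinta, *Calderón's inverse conductivity problem in the plane*, Ann. of Math. 163 (2006), 265–299.

[11] E. Beretta and E. Francini, *Global Lipschitz stability estimates for polygonal conductivity inclusions from boundary measurements*, arXiv:1901.01152.

[12] C. I. Cârstea, *Hölder stability from exact uniqueness for finite-dimensional analytic inverse problems*, arXiv:2605.06354.

[13] D. Choi, J. Helsing, S. Kang and M. Lim, *Inverse problem for a planar conductivity inclusion*, arXiv:2206.05593.

[14] D. Choi, J. Kim and M. Lim, *Analytical shape recovery of a conductivity inclusion based on Faber polynomials*, arXiv:2001.05147.

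[15] A. Clop, D. Faraco and A. Ruiz, *Stability of Calderón's inverse conductivity problem in the plane for discontinuous conductivities*, Inverse Probl. Imaging 4 (2010), 49–91.

[16] T. Dai, *Lipschitz stability in the simultaneous determination of polygonal inclusions and constant conductivities*, arXiv:2604.27278.

[17] B. Harrach, *Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes*, Inverse Problems 35 (2019), 024005.

[18] V. Isakov, *On uniqueness of recovery of a discontinuous conductivity coefficient*, Comm. Pure Appl. Math. 41 (1988), 865–877.

[19] J.-B. Lasserre and M. Putinar, *Algebraic-exponential data recovery from moments*, Discrete Comput. Geom. 54 (2015), 993–1012.

[20] Y. Y. Li and M. Vogelius, *Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients*, Arch. Ration. Mech. Anal. 153 (2000), 91–151.

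[21] R. Wongkew, *Volumes of tubular neighbourhoods of real algebraic varieties*, Pacific J. Math. 159 (1993), 177–184.
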